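\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\let\pa=\partial
\let\la=\lambda
\let\om=\omega
\let\ep=\varepsilon
\let\ka=\kappa
\let\wt=\widetilde
\def\R{\mathbf R}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp Gevrey radius for the Prandtl equation]
{Global well-posedness with sharp Gevrey radius for the linearized Prandtl equation around a general shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linearized Prandtl equation is globally well-posed in Gevrey class 2, with a finite total loss of radius, around shear flows with any number of possibly degenerate critical points. The loss up to time $T$ is at most the largest action $\Lambda(T)$ of a path which follows the critical points and may tunnel between two of them when their velocities agree. The loss equals $\Lambda(T)$ for flows with one non-degenerate critical point and for generic flows without overshoot. An example shows that tunnelling changes the answer.
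\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Prandtl system on the half plane $\{x\in\R,\ y>0\}$,
\[
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu-\pa_y^2u=0,\qquad \pa_xu+\pa_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}u=1,
\end{aligned}\right.
\]
which models the boundary layer beneath a uniform stream. Since $v$ costs one tangential derivative of $u$, the regularity needed to solve it depends on the shape of the flow.\smallskip

$\bullet$ Finite regularity suffices for monotonic data \cite{OS,AWXY,MW}. Analytic data need no monotonicity \cite{SC}.\smallskip

$\bullet$ A non-degenerate critical point of a shear flow amplifies the tangential frequency $k$ at a rate of order $\sqrt k$. This was found by Cowley, Hocking and Tutty \cite{CHT}, and turned into an ill-posedness theorem by G\'erard-Varet and Dormy \cite{GD}. De Anna and Kortum computed the unstable mode through the harmonic oscillator \cite{DK1}. For profiles which are exactly quadratic near the critical point, they constructed data in Gevrey class 4 for which the linearized equation has no solution \cite{DK2}.\smallskip

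$\bullet$ With one non-degenerate critical point, local well-posedness was proved in Gevrey class $\frac74$ by G\'erard-Varet and Masmoudi \cite{GM}, in class $2-\theta$ for the linearized equation by Chen, Wang and Zhang \cite{CWZ}, and in class 2 by Li and Yang \cite{LY}. Dietert and G\'erard-Varet \cite{DG} reached class 2 with no structural assumption. Small data in this class give global solutions \cite{WWZ}.\smallskip

The local results let the Gevrey radius decrease at a large, non-sharp rate. Our aim is to find the radius that the linearized equation really loses on an arbitrary time interval, during which critical points may compete, merge or reach the wall.

Let $u^s$ solve $\pa_tu^s=\pa_y^2u^s$ for $y>0$, with $u^s|_{y=0}=0$, $u^s|_{y=\infty}=1$ and $u^s|_{t=0}=u_0^s$. With $\mu=e^{y/2}$, we assume throughout that
\begin{equation}\label{A}
\pa_yu_0^s\in H^3_{y,\mu},\qquad u_0^s(0)=\pa_y^2u_0^s(0)=0,\qquad \pa_yu_0^s(y)\ne0\ \text{ for large }y.
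\end{equation}
The linearized equation is
\begin{equation}\label{L}
\left\{\begin{aligned}
&\pa_tu+u^s\pa_xu+v\pa_yu^s-\pa_y^2u=0,\qquad \pa_xu+\pa_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}u=0,\qquad u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}
At a fixed frequency $k$ it is a bounded perturbation of the heat equation, with a unique solution operator $\cS_k(t)$ on $\{f\in H^1_{y,\mu}:f(0)=0\}$. Solutions of \eqref{L} are understood mode by mode, so that $\widehat u(t,k)=\cS_k(t)\widehat u_0(k)$. The Gevrey-2 space $G_\rho$ of radius $\rho$ consists of the $f$ with $f|_{y=0}=0$ and $e^{\rho|D_x|^{1/2}}f\in L^2_xH^1_{y,\mu}$.

Let $\cC_t=\{y\ge0:\pa_yu^s(t,y)=0\}\cup\{\infty\}$, and call $u^s(t,a)$ the \emph{level} of $a\in\cC_t$. Put
\[
\sigma(t,y)=\frac12|\pa_y^2u^s(t,y)|^{\frac12},\qquad
d_{t,c}(y_1,y_2)=\frac1{\sqrt2}\Big|\int_{y_1}^{y_2}|u^s(t,y)-c|^{\frac12}dy\Big|.
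\]
An \emph{arc} is a continuous function $a(t)\in\cC_t$ on a closed time interval. Its action is $\int\sigma(t,a(t))dt$. A \emph{jump} at time $t$ goes from $a\in\cC_t$ to another $b\in\cC_t$ with the same level $c$. Its action is $-d_{t,c}(a,b)$. A \emph{path} $\gamma$ is a finite succession of arcs and jumps, run forward in time, and $\cA(\gamma)$ is the sum of their actions. Define
\begin{equation}
\Lambda(T)=\sup\big\{\cA(\gamma):\ \gamma\text{ is a path within the times }[0,T]\big\}.
\end{equation}
This function is non-decreasing and Lipschitz. Our first result puts no condition on the critical points.

\begin{theorem}\label{T1}
Assume \eqref{A}. Then $\Lambda(\infty)<\infty$, and for all $T,\ep>0$,
\begin{equation}\label{up}
\|\cS_k(t)\|\le C_{T,\ep}\,e^{(\Lambda(t)+\ep)\sqrt{|k|}}\qquad(k\in\R,\ 0\le t\le T).
\end{equation}
Hence, if $u_0\in G_\rho$ with $\rho>\Lambda(T)$, then \eqref{L} has a unique solution, which lies in $C([0,T];G_{\rho'})$ for $0\le\rho'<\rho-\Lambda(T)$. It is global if $\rho>\Lambda(\infty)$.
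\end{theorem}

Two points of $\cC_t$, $t>0$, form a \emph{simple crossing} if they have the same level, no third point of $\cC_t$ has this level, and the two values of $\pa_y^2u^s$ are non-zero and different. A profile $u_0^s<1$ is called \emph{generic} on $[0,T]$ if the following hold.
\begin{itemize}
\item[(G1)] Its critical points are non-degenerate and have distinct levels.
\item[(G2)] For $0<t\le T$, the functions $\pa_yu^s,\pa_y^2u^s,\pa_y^3u^s$ have no common zero, and critical points share a level only at simple crossings.
\item[(G3)] Two different paths from $t=0$ to the same point of such a crossing, each with at most one jump at any time, have different actions.
\end{itemize}
Among profiles $u_0^s<1$, these conditions are open and dense (Proposition \ref{Pgen}).

\begin{theorem}\label{T2}
Assume \eqref{A} and let $T>0$. Suppose that $u_0^s$ is generic on $[0,T]$, or that it has exactly one critical point and this point is non-degenerate. Then
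\begin{equation}\label{lim}
\lim_{k\to\infty}k^{-\frac12}\log\sup_{0\le t\le T}\|\cS_k(t)\|=\Lambda(T).
\end{equation}
If $0\le\rho<\Lambda(T)$, then for a residual set of $u_0\in G_\rho$, \eqref{L} has no solution in $L^\infty(0,T;H^{-m}_xL^2_{y,\mu})$ for any $m$.
\end{theorem}

\begin{remark}
The flows of \cite{CWZ} have one non-degenerate critical point $a(t)$, which exists until it meets the wall at a time $T^*$. For them,
\[
\Lambda(T)=\frac12\int_0^{\min(T,T^*)}|\pa_y^2u^s(t,a(t))|^{\frac12}dt.
\]
The data of \cite{CWZ} belong to every $G_\rho$, so their solutions are global. With several critical points, $\Lambda(T)$ can be strictly larger than the action of every arc and strictly smaller than $\int_0^T\max_{\cC_t}\sigma\,dt$; see the last section.
\end{remark}

\begin{remark}
We do not prove \eqref{lim} for all profiles. Proposition \ref{Plow} gives a more general lower bound, but it leaves out optimal paths which are tied, which jump at a non-simple crossing, or which pass through a degenerate critical point or through $y=\infty$. The endpoint $\rho=\Lambda(T)$ is not treated.
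\end{remark}

The proof rests on four ingredients.
\begin{itemize}
\item[1.] A local system. The unknown of \cite{DG} turns \eqref{L} into a $2\times2$ parabolic system. Its blow-up at a critical point is a complex harmonic oscillator, which gives the rate $\sigma$.
\item[2.] Localization in time frequency. We measure the exponential size of the solution at each phase speed $c$, using Gaussian wave packets \cite{Ma} and relaxed limits as in \cite{BP}. Only critical levels $c$ survive. This is why a jump requires equal levels.
\item[3.] Tunnelling. We use Agmon estimates, WKB modes and an interaction integral, in the spirit of Helffer and Sj\"ostrand \cite{HS} and of Landau--Zener theory \cite{HJ}. For time-independent complex potentials, see \cite{AFHR,ABM}.
\item[4.] A scalar unknown. To show that the interaction does not vanish, we compute it with the unknown of Masmoudi and Wong \cite{MW}, which is $w_2/\pa_yu^s$ in the notation of \cite{CWZ}. Its pole at the critical point is avoided through complex $y$.
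\end{itemize}

We end with some notation. The norm of $H^\ell_{y,\mu}$ is $(\sum_{j\le\ell}\|\mu\pa_y^jf\|_{L^2}^2)^{1/2}$. We write $U=u^s$, and a prime on a function denotes $\pa_y$. By conjugation it suffices to consider $k\ge1$, and we put $h=k^{-1/2}$. The letters $C$ and $\ka$ denote large and small positive constants independent of $k$. A quantity is \emph{negligible} if it is $O(e^{-M/h})$ for every $M$. The product $X\cdot Y$ on $\mathbf C^2$ is bilinear. A non-degenerate critical point lies locally on a unique arc $a(t)$, along which we set
\[
c(t)=U(t,a(t)),\qquad \om(t)^2=\tfrac i2U''(t,a(t)),\qquad \re\om=\sigma>0.
\]
Note that $\dot c(t)=U''(t,a(t))$.

\section{Basic properties of the shear flow}

We extend $U$ oddly in $y$. By the heat kernel formula, $U$ is holomorphic in $\{\re t>0\}\times\mathbf C$, and bounded for $t$ in compact sets and $|\im y|\le1$. Moreover $U',U''$ are bounded in $L^2_{y,\mu}$ on bounded time intervals, and
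\begin{equation}\label{dec}
|\pa_y^j(U-1)|\le Ce^{\alpha^2t-\alpha y}\qquad(t,y\ge0,\ j\le3,\ 0\le\alpha\le\tfrac12).
\end{equation}

\begin{lemma}\label{Lsh}
The finite critical points are bounded on bounded time intervals, and $\cC_t$ is finite for $t>0$. If $t_0>0$ and $a\in\cC_{t_0}$, every critical point $(t,b)$ close to $(t_0,a)$ is joined to it by an arc which stays close to $a$. Finally, $\Lambda(\infty)<\infty$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{ker}
U'(t,y)=\frac{e^{-y^2/4t}}{\sqrt{\pi t}}\int_0^\infty\cosh\Big(\frac{yz}{2t}\Big)e^{-z^2/4t}\,U'(0,z)\,dz.
\end{equation}
Suppose $U'(0,\cdot)$ has one sign on $[R,\infty)$. For large $y$, the contribution of $[R+1,R+2]$ exceeds that of $[0,R]$ by a factor at least $\ka e^{(2y-2R-1)/4t}$. This gives the boundedness. Finiteness follows from analyticity. The arcs are given by the Weierstrass preparation theorem and Puiseux expansions.

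The integral in \eqref{ker} tends to $1$ as $t\to\infty$ and $y/t\to0$. So for large $t$ all critical points satisfy $y\ge\ka t$. By \eqref{dec} with $0<\alpha<\ka$, $\max_{\cC_t}\sigma$ decays exponentially.
\end{proof}

\section{The good unknowns}

Let $L=\pa_t+ikU-\pa_y^2$. At frequency $k$, \eqref{L} reads $Lu=ikU'\int_0^yu$. Following \cite{DG}, we write the stream function as $L\phi$. For $X=(\phi',hL\phi')$ this leads to
\begin{equation}\label{sys}
\cP X:=LX-h^{-1}BX=0,\qquad B=\begin{pmatrix}0&1\\2iU''&0\end{pmatrix},\qquad X_1'|_{y=0}=X_2|_{y=0}=0.
\end{equation}
Since $(\pa_t-\pa_y^2)|X|^2\le Ch^{-1}|X|^2$ and $\pa_y|X|^2=0$ at the wall,
\begin{equation}\label{crude}
\|X(t)\|_{L^q}\le e^{C(t-s)/h}\|X(s)\|_{L^q}\qquad(s\le t,\ q=2,\infty).
\end{equation}

\begin{lemma}\label{LuX}
Let $u=\cS_k(t)u_0$, and let $X$ solve \eqref{sys} with $X(0)=(0,hu_0)$. For $t\le T$,
\[
\sup_{[0,t]}\|X\|_{L^\infty}\le Ck\sup_{[0,t]}\|u\|_{H^1_{y,\mu}},\qquad
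\|u(t)\|_{H^1_{y,\mu}}\le Ck^3\Big(\|u_0\|_{H^1_{y,\mu}}+\sup_{[0,t]}\|X\|_{L^\infty}\Big).
\]
\end{lemma}

\begin{proof}
Put $\phi=\int_0^yX_1$ and $w=h^{-1}X_2+ikU'\phi$. Then $(L\phi)'=w$, and $L\phi=w=0$ at the wall. The heat equation gives $L(U'\phi)=U'L\phi-2U''X_1$. Hence $Lw=ikU'\int_0^yw$, and $w=u$.

The first bound follows from this formula and the maximum principle for $L\phi=\int_0^yu$ and $LX_1=h^{-1}X_2$. Conversely, since $U''\in L^2_{y,\mu}$, weighted energy estimates bound first $h^{-1}X_2$ and then $X_1$ in $L^2_{y,\mu}$ by $C(\|u_0\|_{L^2_{y,\mu}}+k\sup\|X\|_{L^\infty})$. We conclude with the formula for $u$ and the heat estimate
\begin{equation}\label{heat}
\|u(t)\|_{H^1_{y,\mu}}\le C\|u_0\|_{H^1_{y,\mu}}+Ck\sup_{[0,t]}\|u\|_{L^2_{y,\mu}}.
\end{equation}
\end{proof}

From now on $k$ runs through a sequence tending to infinity, and $X$ denotes a family of solutions of \eqref{sys} with $\|X(0)\|_{H^1}\le k^C$. By \eqref{crude} and parabolic regularity, each derivative of $X$ is $O(e^{C/h})$, uniformly in $y$ and locally uniformly in $t>0$.

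\begin{lemma}\label{Lan}
For $(t,y)$ in a compact subset of $(0,\infty)^2$, $X$ extends holomorphically in $y$ to a distance independent of $k$, with the bound $e^{C/h}$.
\end{lemma}

\begin{proof}
We use the parameter trick of \cite{An}. Let $\chi\in C_c^\infty(0,\infty)$ equal $1$ near the values of $y$ considered. For $t_0\le t\le t_0+h$, put $Y=y+\theta\chi(y)(t-t_0)/h$. For small real $\theta$, $F=X(t,Y)$ solves
\[
\pa_tF-\frac{\pa_tY}{Y'}F'-\Big(\frac1{Y'}\pa_y\Big)^2F+ikU(t,Y)F=h^{-1}B(t,Y)F,\qquad F(t_0)=X(t_0).
\]
For complex $|\theta|\le\ka$ this system is uniformly parabolic and holomorphic in $\theta$. Its coefficients of orders one and zero are $O(h^{-1})$ and $O(h^{-2})$. So $F(t_0+h)$ is holomorphic in $\theta$ with values in $L^2$, and the energy estimate bounds it by $e^{C/h}$. Where $\chi=1$ it equals $X(t_0+h,y+\theta)$ for real $\theta$. Cauchy's inequalities bound $\pa_y^nX$ there by $C^nn!\,e^{C/h}$.
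\end{proof}

The lower bound needs a scalar unknown. Where $U'\ne0$, let
\[
p=U''/U',\qquad \cZ F=F_2'-pF_2+ih^{-1}U'F_1 .
\]
In Lemma \ref{LuX} we have $\cZ X=h(u'-pu)$. Using $\pa_tp-p''=2pp'$ and $U'''-pU''=U'p'$, one finds
\begin{equation}\label{Z}
(L-2p')\cZ F=\cZ\cP F.
\end{equation}
The transposed operators are $L^T=-\pa_t+ikU-\pa_y^2$ and $\cP^T=L^T-h^{-1}B^T$. With $\mathcal NF=hF_1'+iU'F_2$, a similar computation gives
\begin{equation}\label{Zadj}
L^T\mathcal NF=\mathcal N\cP^TF,\qquad
U'(L^T-2p')\frac{F_1}{U'}=(\cP^TF)_1+\frac{2p}h\,\mathcal NF.
\end{equation}

\section{Growth rate near a critical point}

Given a family $F$ and points $(t_k,y_k)\to(t_0,y_0)\in[0,\infty)\times[0,\infty]$, define the blow-up
\[
f_k(s,\eta)=\exp\Big(ik\int_{t_k}^{t_k+hs}U(t,y_k)dt\Big)\frac{F(t_k+hs,\,y_k+\sqrt h\,\eta)}{|F(t_k,y_k)|}.
\]

\begin{proposition}\label{Pblow}
Let $t_k/h\to\infty$ and $\la\in\R$. Assume that, uniformly for bounded $(s,\eta)$ with $s\le0$ and $y\ge0$,
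\[
|f_k|\le e^{\la s}+o(1),\qquad h\cP F=o(|F(t_k,y_k)|).
\]
If $y_0=0$, assume also the boundary conditions in \eqref{sys}. Then $y_0\in\cC_{t_0}$ and $\la\le\sigma(t_0,y_0)$.

If $\la>0$, then $y_0$ is non-degenerate. Along a subsequence, $(a(t_k)-y_k)/\sqrt h$ has a finite limit $\eta_0$, and $f_k$ converges locally uniformly in $s\le0$ to a non-zero multiple of
\begin{equation}\label{ground}
e^{(\om+\om^2\eta_0^2)s-\om(\eta-\eta_0)^2/2}\,(1,2\om),\qquad \om=\om(t_0).
\end{equation}
\end{proposition}

We first treat the model problem.

\begin{lemma}\label{Lmodel}
Let $b\in\R\setminus\{0\}$, $\om^2=ib/2$ and $\sigma=\re\om>0$. Let $B_0$ be the matrix $B$ with $U''=b$. As $R\to\infty$, the solution operator at time $R$ of $\pa_sf=\pa_\eta^2f-\om^2\eta^2f+B_0f$ on $L^\infty(\R)$ equals $e^{\om R}\Pi+O(e^{-\sigma R})$, where
\[
\Pi f=\frac1{4\om}\sqrt{\frac\om\pi}\Big(\int_\R(2\om,1)\cdot f(\xi)\,e^{-\om\xi^2/2}d\xi\Big)e^{-\om\eta^2/2}(1,2\om).
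\]
\end{lemma}

\begin{proof}
Bounded solutions are unique by the maximum principle. The solution operator is $e^{RB_0}$ times the operator with Mehler's kernel (see \cite{Bo})
\[
\Big(\frac{\om}{2\pi\sinh2\om R}\Big)^{\frac12}\exp\Big(-\frac\om4\big((\eta-\xi)^2\coth\om R+(\eta+\xi)^2\tanh\om R\big)\Big).
\]
This kernel equals $\sqrt{\om/\pi}\,e^{-\om R-\om(\eta^2+\xi^2)/2}$ up to $O(e^{-3\sigma R-\ka(\eta^2+\xi^2)})$. The eigenvalues of $B_0$ are $\pm2\om$. The right and left eigenvectors for $2\om$ are $(1,2\om)$ and $(2\om,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pblow}]
Put $\beta_k=U'(t_k,y_k)/\sqrt h$ and $b=U''(t_0,y_0)$. Since $U'''$ is bounded, on bounded sets
\[
\pa_sf_k-\pa_\eta^2f_k+i\big(\beta_k\eta+\tfrac b2\eta^2\big)f_k=B_0f_k+o(1).
\]
Limits below are taken along subsequences, using local parabolic estimates. They live on a line, or on a half line with the boundary conditions of \eqref{sys}.

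Suppose $|\beta_k|\to\infty$. Rescale $\eta$ by $|\beta_k|^{-1/3}$ and $s$ by $|\beta_k|^{-2/3}$. The limit solves $\pa_sf-\pa_\eta^2f\pm i\eta f=0$ for $s\le0$, with $|f|\le1=|f(0,0)|$. As $(\pa_s-\pa_\eta^2)|f|^2=-2|\pa_\eta f|^2$, the strong maximum principle and Hopf's lemma give $\pa_\eta f=0$. The equation then forces $f=0$, which is absurd.

So we may assume $\beta_k\to\beta\in\R$ and $f_k\to f$. In particular $y_0\in\cC_{t_0}$. If $b=0$, which includes the cases $y_0=0,\infty$, apply the maximum principle on $[-R,0]$ to $|f_2|$ and then to $|f_1|$. It gives $1\le(2+R)e^{-\la R}$ for all $R$, so $\la\le0$.

If $b\ne0$, then $(a(t_k)-y_k)/\sqrt h\to\eta_0=-\beta/b$. The function $g=e^{-\om^2\eta_0^2s}f(s,\eta+\eta_0)$ solves the model problem, and $|g|\le e^{\la s}$ because $\om^2$ is imaginary. Thus, for fixed $s\le0$,
\[
g(s)=e^{\om R}\Pi g(s-R)+O(e^{-(\sigma+\la)R}).
\]
Letting $R\to\infty$ gives $\la\le\sigma$. If $\la>0$, it also shows that $g(s)$ lies in the range of $\Pi$.
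\end{proof}

\section{Gevrey regularity estimate away from the critical points}

For a family of functions $f$, define its \emph{rate} at a point $P$ by
\[
[f](P)=\limsup_{k\to\infty,\ Q\to P}h\log|f(Q)|.
\]
It is upper semicontinuous, and $\limsup h\log\sup_K|f|\le\max_K[f]$ for compact $K$.

Let $F(t,y)=O(e^{C/h})$. We multiply $F$ by a fixed smooth cut-off in $t>0$, equal to $1$ near the times considered, and set
\[
\wt F(t,c,y)=\frac1h\int_\R e^{ikcs-s^2/2h^2}F(t+s,y)\,ds,\qquad \Psi_F=[\wt F].
\]
The choice of cut-off has a negligible effect. We write $\Psi=\Psi_X$, regarded as a function on $(0,\infty)\times[-\infty,\infty]\times[0,\infty]$, and
\[
\psi(t,a)=\Psi(t,U(t,a),a)\qquad(a\in\cC_t).
\]

\begin{proposition}\label{PAg}
With the convention $\max\emptyset=-\infty$, we have
\begin{align}
&\Psi(t,c,y)\le\max\big\{\psi(t,a)-d_{t,c}(a,y):\ a\in\cC_t,\ U(t,a)=c\big\},\label{Ag}\\
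&[X](t,y)=\max_c\Psi(t,c,y).\label{inv}
\end{align}
\end{proposition}

We need to compare different wave packets. A \emph{window} is a scalar or matrix function $r(s)$, holomorphic in a fixed disc $|s|<2\tau$, such that for every $M$
\[
|r(s)|\le C_Me^{C_M|s|/h}\quad\text{when }|\im s|\le Mh.
\]
It may depend on $k,t,y$, with uniform constants. Let $F^r$ be defined like $\wt F$, with the extra factor $r(s)$ and with integration over $|s|<\tau$.

\begin{lemma}\label{Lwin}
For every $M$,
\[
|F^r(t,c,y)|\le C_M\sup_{t_1,c_1}e^{-M(|t-t_1|+|c-c_1|)/h}|\wt F(t_1,c_1,y)|+C_Me^{-M/h}.
\]
In particular $[F^r]\le\Psi_F$.
\end{lemma}

\begin{proof}
Let $f(x)=e^{ikchx}F(t+hx,y)$ and $g(\xi,q)=\int f(x)e^{iqx-(x-\xi)^2/2}dx$. Then $|g(\xi,q)|=|\wt F(t+h\xi,c+hq,y)|$ and $\|g\|_{L^2}\le e^{C/h}$. Fourier inversion gives
\[
F^r=\frac1{2\pi^{3/2}}\iint K g\,d\xi dq,\qquad
K(\xi,q)=\int_{|x|<\tau/h}r(hx)e^{-x^2/2-iqx-(x-\xi)^2/2}dx.
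\]
Move the last contour to $\im x=-(M+1)\operatorname{sgn}q$. The horizontal part is at most $C_Me^{-(M+1)(|\xi|+|q|)}$. The two vertical parts are at most $C_Me^{-\ka/h^2}e^{-(\xi\pm\tau/h)^2/2}(1+|q|)^{-1}$. Their contribution is negligible by the Cauchy--Schwarz inequality.
\end{proof}

Suppose $F$ is holomorphic and $O(e^{C/h})$ in a fixed complex neighborhood of a real $y$. By the two-constants theorem, $\Psi_F(t,c,y)$ does not change if $y$ is approached through complex values. By Cauchy's inequalities, $\Psi_{F'}\le\Psi_F$ there. We use both facts freely.

Let $\cR$ stand for any term $F^r$ plus a negligible term. Differentiation and integration by parts give $h\pa_c\wt F=\cR$ and $h(\pa_t+ikc)\wt F=\cR$. Both $k(U(t+s)-U(t)-s\pa_tU(t))$ and $h^{-1}(B(t+s)-B(t))$ are windows. Therefore
\begin{align}
\cP\wt F+\pa_tU\,\pa_c\wt F&=\wt{\cP F}+\cR,\label{E2}\\
-h^2\wt F''+i(U-c)\wt F&=h^2\wt{\cP F}+h\cR.\label{E1}
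\end{align}

\begin{lemma}\label{Lmax}
Let $K$ be a compact box in the domain of $\Psi$, with relative boundary $\pa K$. Let $\Phi=\Phi_0(t,c)+\phi(y)$ be $C^1$, with $\phi'$ compactly supported, and with $\Phi_0$ independent of $c$ if $K$ is unbounded in $c$. Suppose $\max_K(\Psi-\Phi)>\max_{\pa K}(\Psi-\Phi)$. Then at some maximum point $P=(t,c,y)$:
\begin{itemize}
\item[(a)] $c$ is finite and $|\phi'|\ge(|U-c|/2)^{1/2}$;
\item[(b)] if $\phi'=0$ near $y$, then $y\in\cC_t$, $U=c$ and $\pa_t\Phi+\pa_tU\,\pa_c\Phi\le\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\wt X\to0$ as $|c|+y\to\infty$, the maximum $N_k$ of $e^{-\Phi/h}|\wt X|$ on $K$ is attained at a finite point $P_k=(t_k,c_k,y_k)$. Along a subsequence, $h\log N_k\to\max_K(\Psi-\Phi)$ and $P_k$ tends to a maximum point $P\notin\pa K$. In Lemma \ref{Lwin}, take $M$ larger than the Lipschitz constant of $\Phi$, and so large that points outside $K$ contribute less than $N_ke^{\Phi/h}$. Then
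\[
|\wt X|\le N_ke^{\Phi/h},\qquad|\cR|\le CN_ke^{\Phi/h}\qquad\text{near }P.
\]

(a) We may assume $U\ne c$ at $P$. Put $\ell=h|U(t_k,y_k)-c_k|^{-1/2}$. By \eqref{E1}, a subsequence of $\wt X(t_k,c_k,y_k+\ell\eta)/|\wt X(P_k)|$ converges to a non-zero solution of
\[
f''=\pm if,\qquad|f|\le e^{\nu\eta},\qquad\nu=\phi'(y)|U-c|^{-1/2}.
\]
Here $\nu=0$ if $c=\pm\infty$. The characteristic roots have real parts $\pm1/\sqrt2$. If $|\nu|<1/\sqrt2$, there is no such solution on the line. On a half line $f$ must be a decaying exponential, and this violates the boundary conditions.

(b) We have $U=c$ by (a). Let $F(t,y)=\wt X(t,c_k+(t-t_k)\pa_tU(t_k,y_k),y)$. By \eqref{E2},
\[
h\cP F=\big(\pa_tU(t_k,y_k)-\pa_tU(t,y)\big)\cR+h\cR.
\]
So Proposition \ref{Pblow} applies with $\la=(\pa_t\Phi+\pa_tU\,\pa_c\Phi)(P)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PAg}]
Let $\Psi(t_0,c_0,y_0)>-\infty$ with $c_0$ finite. Take a continuous $g\ge0$, compactly supported in $(0,\infty)\setminus\{y_0\}$, with $g<(|U(t_0,\cdot)-c_0|/2)^{1/2}$ on its support. Put
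\[
\phi(y)=\Big|\int_{y_0}^yg\Big|,\qquad\Phi=\phi(y)+n(t-t_0)^2+n(c-c_0)^2.
\]
Let $K$ be a small square around $(t_0,c_0)$, times $[0,\infty]$. For large $n$, Lemma \ref{Lmax} gives points $(t_n,c_n,y_n)$ with $(t_n,c_n)\to(t_0,c_0)$. By (a), $y_n\notin\operatorname{supp}g$ for large $n$. By (b), $y_n$ is then critical with level $c_n$. A limit point $a$ of $y_n$ lies in $\cC_{t_0}$, has level $c_0$, and satisfies $\Psi(t_0,c_0,y_0)\le\psi(t_0,a)-\phi(a)$. Since $\cC_{t_0}$ is finite, letting $g$ increase proves \eqref{Ag} for finite $c$.

In particular $\Psi=-\infty$ for finite $|c|\ge C$. Lemma \ref{Lmax}(a), with $\Phi=n(t-t_0)^2$ on $\{\pm c\ge C\}$, now shows that $\Psi=-\infty$ at $c=\pm\infty$.

Clearly $\Psi\le[X]$. Conversely, $X=(2\pi h)^{-1}\int\wt X\,dc$. For $|c|\ge C$ the integrand is uniformly negligible and also $O(e^{C/h}c^{-2})$, so this part of the integral is negligible. This proves \eqref{inv}.
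\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $W(s,a;t,b)$ be the supremum of the actions of paths from $(s,a)$ to $(t,b)$.

\begin{proposition}\label{PDP}
For $0<s<t_1$ and $b\in\cC_{t_1}$,
\[
\psi(t_1,b)\le\max_{a\in\cC_s}\big(\psi(s,a)+W(s,a;t_1,b)\big).
\]
\end{proposition}

Call $a\in\cC_{t_0}$, of level $c_0$, \emph{dominant} if $\psi(t_0,a)>-\infty$ and $\psi(t_0,b)-d_{t_0,c_0}(b,a)<\psi(t_0,a)$ for every other $b\in\cC_{t_0}$ of level $c_0$.

\begin{lemma}\label{Ldom}
Let $a$ be dominant, and let $I,J$ be small closed intervals which are neighborhoods of $c_0$ and $a$. There is $\ka>0$ such that, for $t$ near $t_0$, the following holds. If $(c,y)\in I\times J$ and $\Psi(t,c,y)>\psi(t_0,a)-\ka$, then $(c,y)\notin\pa(I\times J)$, and $\Psi(t,c,y)\le\psi(t,b)$ for some $b\in\cC_t\cap J$.
\end{lemma}

\begin{proof}
Take $I,J$ so that, at time $t_0$, they contain no other critical level or critical point. We can also arrange that $\psi(t_0,b)-d_{t_0,c_0}(b,y)<\psi(t_0,a)$ for $y\in J$ and all $b\ne a$ of level $c_0$. For $b=a$ the same inequality holds on $\pa J$. The expression $\psi(t,b)-d_{t,c}(b,y)$ is upper semicontinuous, by Fatou's lemma. The claim follows from \eqref{Ag} and compactness.
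\end{proof}

\begin{proof}[Proof of Proposition \ref{PDP}]
Assume $\psi(t_1,b)>-\infty$ and fix $\ep>0$. Let $\Sigma$ be the set of $(t,a)$ with $s\le t\le t_1$, $a\in\cC_t$ and
\[
\psi(t,a)+W(t,a;t_1,b)+\ep(t_1-t)\ge\psi(t_1,b).
\]
It contains $(t_1,b)$. The infimum $t_0$ of its times is attained, by Lemma \ref{Lsh}, because $\psi$ is upper semicontinuous and arcs have non-negative action. It suffices to show that $t_0=s$.

Suppose $t_0>s$, and choose $(t_0,a)\in\Sigma$ with the largest $\psi$. This point is dominant. Otherwise a jump would give a point of $\Sigma$ with larger $\psi$.

Take $I,J,\ka$ as in Lemma \ref{Ldom}, and put
\[
K=[t_0-\delta,t_0+\delta]\times I\times J,\qquad \la=\sigma(t_0,a)+\tfrac\ep2,\qquad\Phi=\la(t-t_0)+n(t-t_0)_+^2.
\]
Here $J$ and $\delta<t_0-s$ are so small that $\la-\ep<\sigma<\la$ on $K$ and $\la\delta<\ka$. The maximum of $\Psi-\Phi$ on $K$ is at least $\psi(t_0,a)$. By Lemma \ref{Lmax}(b) it is attained on $\pa K$. Lemma \ref{Ldom} excludes the sides, and a large $n$ excludes the top. So it is attained at $t=t_0-\delta$, and there is $a_1\in\cC_{t_0-\delta}\cap J$ with
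\[
\psi(t_0-\delta,a_1)\ge\psi(t_0,a)-\la\delta.
\]
For small $\delta$, an arc of action at least $(\la-\ep)\delta$ joins this point to $(t_0,a)$. Hence $(t_0-\delta,a_1)\in\Sigma$, a contradiction.
\end{proof}

By \eqref{crude}, $\psi(s,\cdot)\le Cs$. Letting $s\to0$, we obtain
\begin{equation}\label{V}
\psi(t,b)\le V(t,b):=\sup\{\cA(\gamma):\gamma\text{ ends at }(t,b)\}\le\Lambda(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose \eqref{up} fails. By Lemma \ref{LuX} and the monotonicity of $\Lambda$, there are a family $X$ and points $(t_k,y_k)\to(t,y)\in[0,T]\times[0,\infty]$ with $h\log|X(t_k,y_k)|\ge\Lambda(t_k)+\ep/2$. By \eqref{crude}, $t>0$. But Proposition \ref{PAg} and \eqref{V} give $[X](t,y)\le\Lambda(t)$, a contradiction. The other assertions follow from Plancherel's theorem, dominated convergence and Lemma \ref{Lsh}.
\end{proof}

\section{Lower bound along an arc}

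In this section $a_*$ is a non-degenerate critical point of level $c_*$ at a time $t_*>0$. The functions $a(t),c(t),\om(t)$ are holomorphic near $t_*$.

\begin{proposition}\label{Parc}
Assume that $a_*$ is dominant, and that for some $\la>0$
\begin{equation}\label{grow}
\psi(t,a(t))\le\psi(t_*,a_*)-2\la(t_*-t)\quad\text{for }t<t_*\text{ near }t_*.
\end{equation}
Then $\psi(t,a(t))=\psi(t_*,a_*)+\int_{t_*}^t\sigma(s,a(s))ds$ for all $t$ near $t_*$.
\end{proposition}

We compare $X$ with a WKB mode. Let $\Omega\subset\mathbf C$ be a bounded simply connected domain which contains $a_*$ and no other zero of $U(t_*,\cdot)-c_*$. Define $\Theta$ and $S$ by
\[
\Theta(t)=\int_{t_*}^t\Big(\frac\om h-ikc\Big)ds,\qquad S'^2=i(U-c(t)),\qquad S\sim\frac\om2(y-a(t))^2\ \text{ at }a(t).
\]
We write $\cE^\pm$ for any product of $e^{\pm\Theta-S/h}$ with a holomorphic function of size $O(e^{-\ka/h})$.

\begin{lemma}\label{LWKB}
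For $y$ near any given compact subset of $\Omega$ and complex $t$ near $t_*$, there are holomorphic functions $X^\pm=e^{\pm\Theta-S/h}(A_0^\pm+O(h))$ with the following properties.
\begin{itemize}
\item[(i)] $\cP X^+=\cE^+$ and $\cP^TX^-=\cE^-$. At $y=a(t)$, $A_0^+$ and $A_0^-$ are non-zero multiples of $(1,2\om)$ and $(2\om,1)$.
\item[(ii)] Away from the zeros of $U'$, the functions $Z^+=\cZ X^+$ and $Z^-=X_1^-/U'$ equal $e^{\pm\Theta-S/h}(z^\pm+O(h))$. Here $z^+$ has no zero, and $z^-$ has no zero near $a_*$. Moreover $(L^T-2p')Z^-=\cE^-$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $T_\pm=2S'\pa_y+S''+\om\mp\pa_tS$. The series $e^{\Theta-S/h}\sum h^nA_n$ is a formal solution of $\cP X^+=0$ if
\begin{equation}\label{rec}
(T_+-B)A_n=-(\pa_t-\pa_y^2)A_{n-1},\qquad A_{-1}=0.
\end{equation}
For $X^-$, replace $T_+,B,\pa_t$ by $T_-,B^T,-\pa_t$; the argument is the same.

Map the unit disc conformally onto $\Omega$ by $\varrho$, with $\varrho(0)=a_*$, and write $y=\varrho(\zeta)+a(t)-a_*$. Fix $r<1$ close to $1$ and then $\tau$ small. On $\Delta_\theta=\{|t-t_*|<\theta\tau,\ |\zeta|<\theta r\}$, with $\frac12\le\theta\le1$, the operator $T_+-B$ is a non-vanishing holomorphic multiple of
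\[
\zeta\pa_\zeta+Q(t,\zeta),\qquad Q(t,0)=1-B(t,a(t))/2\om.
\]
The eigenvalues of $Q(t,0)$ are $0$ and $2$, and $l=(2\om,1)$ is its left null vector.

If $l\cdot f(t,0)=0$, then $(\zeta\pa_\zeta+Q)A=f$ has a unique holomorphic solution with $l\cdot A(t,0)=0$, and
\begin{equation}\label{gain}
\|A\|_\theta:=\sup_{\Delta_\theta}(|A|+|\pa_\zeta A|)\le C\sup_{\Delta_\theta}|f|.
\end{equation}
Indeed $|(j+Q(t,0))^{-1}|\le C/j$ for $j\ge1$, so the Taylor series converges and bounds $A$ on a small disc. Gronwall's inequality along rays extends this bound. The equation then bounds $\zeta\pa_\zeta A$, and hence $\pa_\zeta A$. In the same way there is a homogeneous solution $E$ with $l\cdot E(t,0)=1$.

Set $A_n=A_n^0+\alpha_n(t)E$, where $A_n^0$ is the above solution of \eqref{rec}. The next equation is solvable if $l\cdot(\pa_t-\pa_y^2)A_n=0$ at $\zeta=0$. This is a linear equation $\dot\alpha_n+q(t)\alpha_n=g_n(t)$, with $q$ independent of $n$. Since $l\cdot A_n^0(t,0)=0$, the function $g_n$ can be written without time derivatives of $A_n^0$. So $|g_n|\le C\|A_n^0\|_\theta$. Take $\alpha_0(t_*)=1$, and $\alpha_n(t_*)=0$ for $n\ge1$.

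Now \eqref{gain} and Cauchy's inequalities give
\[
\|A_n\|_{\theta_1}\le C(\theta_2-\theta_1)^{-1}\|A_{n-1}\|_{\theta_2}\qquad(\theta_1<\theta_2).
\]
Thus $\|A_n\|_\theta\le C(C_\theta n)^n$ for $\theta<1$. Truncating the series at $n=\lfloor1/(eC_\theta h)\rfloor$ proves (i).

(ii) At $a(t)$, the leading part of $T_\pm$ is $2\om((y-a)\pa_y+1)$, and $S'$ vanishes nowhere else. So for fixed $t$, a non-zero meromorphic solution of $T_\pm z=0$ has a simple pole at $a(t)$ and no zero.

By \eqref{Z}, the first non-zero coefficient of the formal series $\cZ X^+$ solves $T_+z=0$. The coefficient of $h^{-1}$ is holomorphic, so it vanishes. The coefficient $z^+$ of $h^0$ has residue $-(A_0^+)_2\ne0$ at $a(t)$, so it has no zero.

By \eqref{Zadj}, the first non-zero coefficient of the formal series $\mathcal NX^-$ would be a holomorphic solution of $T_-z=0$. Hence this series vanishes, and after truncation $\mathcal NX^-=\cE^-$. The second identity in \eqref{Zadj} gives the equation for $Z^-$. Finally $z^-=(A_0^-)_1/U'$.
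\end{proof}

\begin{lemma}\label{Lrank}
Under the assumptions of Proposition \ref{Parc}, there are numbers $\alpha=\alpha_k$ with
\[
\limsup h\log|\alpha|\le\psi(t_*,a_*),\qquad\Psi_{X-\alpha X^+}(t_*,c_*,a_*)<\psi(t_*,a_*).
\]
\end{lemma}

\begin{proof}
The argument is local in time, so we may multiply $X$ by a constant and assume $\psi(t_*,a_*)=0$. We may also assume $2\la<\sigma(t_*,a_*)$. Take $I,J$ as in Lemma \ref{Ldom}.

{\bf Step 1.} Removal of the other phase speeds.

Put $X^\flat=(2\pi h)^{-1}\int_I\wt X\,dc$. Write
\[
ik(U(t+s)-U(t))-h^{-1}(B(t+s)-B(t))=iks\,r(s).
\]
Then $r$ is a window, and $\cP\wt X=-\pa_cX^r$ up to a negligible term. For $t$ near $t_*$ the end points of $I$ are not critical levels. So $\cP X^\flat$ is negligible by \eqref{Ag}.

The map $F\mapsto\wt F(\cdot,c)$ is the Fourier multiplier $\sqrt{2\pi}e^{-h^2(\xi+kc)^2/2}$ in $t$. The product of two such multipliers is $O(e^{-(c_1-c_2)^2/4h^2})$. Hence $\Psi_{X-X^\flat}(t_*,c_*,a_*)=-\infty$.

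{\bf Step 2.} Choice of $\alpha$.

On $\{t_*\}\times J$, the rates of $X^\flat$, $X^\pm$ and their $y$-derivatives are non-positive. They are negative on $\pa J$. By Laplace's method, $h^{-1/2}\int_JX^+\cdot X^-dy$ has a non-zero limit. Choose $\alpha$ so that $D=X^\flat-\alpha X^+$ satisfies $\int_JD\cdot X^-dy=0$ at $t_*$. Then $\limsup h\log|\alpha|\le0$. We have
\[
\frac d{dt}\int_JD\cdot X^-dy=\big(X^-\cdot D'-(X^-)'\cdot D\big)\Big|_{\pa J}+\int_J\big(X^-\cdot\cP D-D\cdot\cP^TX^-\big)dy.
\]
So there is $\ka>0$ such that, for $t$ near $t_*$ and large $k$,
\begin{equation}\label{orth}
\Big|\int_JD\cdot X^-dy\Big|+\sup_J|\cP D|\le e^{-\ka/h},\qquad[D]\le-\ka\ \text{ on }\pa J.
\end{equation}

{\bf Step 3.} Smallness of $D$.

Take $\delta$ much smaller than $\ka$. By \eqref{grow} and Lemma \ref{Ldom}, $[D]\le-2\la\delta$ on $\{t_*-\delta\}\times J$. Let $N_k$ be the maximum of $e^{-\la(t-t_*)/h}|D|$ on $[t_*-\delta,t_*+\delta]\times J$, attained at $(t_k,y_k)$. By Step 1, it suffices to show that $\limsup h\log N_k<0$.

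If not, then along a subsequence $h\log N_k\ge-o(1)$, and these points stay away from the bottom and the sides. By Proposition \ref{Pblow}, the blow-up of $D$ tends to a non-zero multiple of \eqref{ground}. Since $|D(t_k,\cdot)|\le|D(t_k,y_k)|$ on $J$, dominated convergence gives
\[
\Big|\int_JD\cdot X^-dy\Big|(t_k)\ge C^{-1}\sqrt h\,|e^{-\Theta(t_k)}D(t_k,y_k)|\ge e^{-C\delta/h}.
\]
The last constant is independent of $\delta$, so this contradicts \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Parc}]
The substitution $s=hx$ gives
\[
\wt{X^+}(t,c(t),a(t))=e^{\Theta(t)}\Big(A_0^+(t,a(t))\int_\R e^{\om x-(1+i\dot c)x^2/2}dx+o(1)\Big).
\]
The Gaussian integral is not zero, and $\re S\ge0$ for real $t$ and real $y$ near $a(t)$. Hence
\[
\Psi_{\alpha X^+}(t,c(t),a(t))=\limsup h\log|\alpha|+\int_{t_*}^t\sigma\,ds.
\]
Taking $t=t_*$ and using Lemma \ref{Lrank}, we get
\begin{equation}\label{alpha}
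\limsup h\log|\alpha|=\psi(t_*,a_*).
\end{equation}
By upper semicontinuity, $\Psi_{X-\alpha X^+}<\Psi_{\alpha X^+}$ along the arc near $t_*$. So $\Psi=\Psi_{\alpha X^+}$ there.
\end{proof}

\section{Lower bound across a jump}

Let $a_1,a_2$ form a simple crossing of level $c_*$ at time $t_*$. Indices $1,2$ refer to the two arcs through them. We write $d(\cdot,\cdot)=d_{t_*,c_*}(\cdot,\cdot)$ and $d_*=d(a_1,a_2)$.

\begin{proposition}\label{Pjump}
Suppose that $a_1$ satisfies the assumptions of Proposition \ref{Parc}, and that
\begin{equation}\label{inc}
\limsup_{t\uparrow t_*}\psi(t,a_2(t))<\psi(t_*,a_1)-d_*.
\end{equation}
Then $\psi(t,a_2(t))=\psi(t_*,a_1)-d_*+\int_{t_*}^t\sigma_2\,ds$ for $t\ge t_*$ near $t_*$.
\end{proposition}

The inequality $\le$ follows from Proposition \ref{PDP} with $s$ slightly below $t_*$, together with Proposition \ref{Parc} and \eqref{inc}. Normalize $\psi(t_*,a_1)=0$. Then $\psi(t_*,a_2)\le-d_*$, and \eqref{Ag} gives
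\begin{equation}\label{tail}
\Psi(t_*,c_*,y)\le-d(a_1,y).
\end{equation}

We assume $a_1<a_2$; the other order is symmetric. The zeros of $U(t_*,\cdot)-c_*$ in $(a_1,a_2)$ are simple, because no third critical point has level $c_*$. Let $Z^-$ be given by Lemma \ref{LWKB} at $a_2$. Fix $m<m_1<m_2<a_2<m_3$ so close to $a_2$ that these zeros lie below $m$, and that $U'$ and $z^-$ do not vanish on $[m,m_3]\setminus\{a_2\}$.

Take a real $\chi\in C_c^\infty(a_1,m)$ with $\chi U'<0$ at these zeros, and put $\Gamma(x)=x+i\theta\chi(x)$ with $\theta>0$ small. Near the zeros, $i(U(t_*,\Gamma)-c_*)$ has positive real part. Elsewhere in $(a_1,m_2]$ its argument is $\pm\frac\pi2+O(\theta)$. So Lemma \ref{LWKB} at $a_1$ gives $X^+$ and $Z^+$ near $\Gamma([a_1,m_2])$, and $S_1'$ is the principal square root along $\Gamma$. The function $g(x)=\re S_1(t_*,\Gamma(x))$ therefore satisfies
\[
g'>0\ \text{ on }(a_1,m_2],\qquad g(x)=d(a_1,x)\ \text{ on }[m,m_2].
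\]
The second property follows from Cauchy's theorem on letting $\theta\to0$. By Lemma \ref{Lan}, $X$ is defined near $\Gamma$. Let $D=X-\alpha X^+$, with $\alpha$ from Lemma \ref{Lrank}.

\begin{lemma}\label{Lbar}
We have $\Psi_D(t_*,c_*,m)<-d(a_1,m)$.
\end{lemma}

\begin{proof}
In this proof rates are taken along $\Gamma$ and evaluated at $(t_*,c_*)$. By Lemma \ref{Lrank}, $\Psi_D<-g$ at some $x_0>a_1$ close to $a_1$. By \eqref{tail}, $\Psi_D\le-g$ at $m_2$. Also $\Psi_{\cP D}\le-g-\ka$. For small $\ep>0$, the function $\phi=-g+\ep(g-g(m_1))$ thus satisfies
\[
\phi>\Psi_D\ \text{ at }x_0\text{ and }m_2,\qquad\phi>\Psi_{\cP D}\ \text{ and }\ |\phi'|<g'\ \text{ on }[x_0,m_2].
\]
Suppose $\Psi_D-\phi$ has a positive maximum on $[x_0,m_2]$. Penalize in $(t,c)$ as in the proof of Proposition \ref{PAg}, and rescale $x$ by $h$ as in the proof of Lemma \ref{Lmax}(a). The source in \eqref{E1} disappears in the limit, since $\phi>\Psi_{\cP D}$. We get a non-zero solution on $\R$ of
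\[
f''=i(U-c)\Gamma'^2f,\qquad|f(\eta)|\le e^{\phi'\eta},
\]
with coefficients frozen at a point where $(t,c)$ is as close to $(t_*,c_*)$ as we wish. The characteristic roots have real parts close to $\pm g'$, so this is impossible. Hence $\Psi_D\le\phi$, and $\phi(m)<-g(m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pjump}]
{\bf Step 1.} The interaction integral.

Let $Z=\cZ X$ and $\cI(t)=\int_m^{m_3}Z^-Z\,dy$. The contour is real except for a small half circle above $a_2(t)$, whose radius does not affect $\cI$. By \eqref{Z},
\begin{equation}\label{flux}
\dot\cI=\big(Z^-Z'-(Z^-)'Z\big)\Big|_m^{m_3}-\int_m^{m_3}Z\,(L^T-2p')Z^-dy.
\end{equation}
Put $\langle f\rangle(t)=h^{-1}\int_{|s|<\tau}e^{-s^2/2h^2}f(t+s)ds$, with $\tau$ small. Changing $\tau$ has a negligible effect. If $b$ is holomorphic in $t$ and $O(h^{-C})$, then
\begin{equation}\label{av}
\big[\langle e^{-\Theta_2-S_2/h}bF\rangle\big](t,y)\le\Psi_F(t,c_2(t),y)-\re S_2(t,y)-\int_{t_*}^t\sigma_2\,ds.
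\end{equation}
This follows from Lemma \ref{Lwin}, because $\exp\big(-ikc_2(t)s-(\Theta_2+S_2/h)|_t^{t+s}\big)$ is a window.

For $t\ne t_*$ near $t_*$, the only critical point of level $c_2(t)$ is $a_2(t)$. Use \eqref{av} and \eqref{Ag}, and let the radius of the half circle tend to zero. This gives
\begin{equation}\label{Iup}
\limsup h\log|\langle\cI\rangle(t)|\le\psi(t,a_2(t))-\int_{t_*}^t\sigma_2\,ds.
\end{equation}

{\bf Step 2.} The error terms.

Average \eqref{flux} and apply \eqref{av} at $t_*$. The term at $m_3$ has rate less than $-d_*$ by \eqref{tail}. So has the integral, if the half circle is small, since $(L^T-2p')Z^-=\cE^-$. At $m$ write $Z=\alpha Z^++\cZ D$. The contribution of $D$ has rate less than $-d_*$ by Lemma \ref{Lbar}.

These strict bounds persist near $t_*$. Take $t_-<t_*<t_+$ close to $t_*$. By \eqref{inc} and \eqref{Iup}, $\langle\cI\rangle(t_-)$ is an error of the same kind. Thus
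\begin{equation}\label{main}
\langle\cI\rangle(t_+)=-\alpha\int_{t_-}^{t_+}\langle\cJ\rangle dt+O(e^{-(d_*+\ka)/h}),\qquad\cJ=\big(Z^-(Z^+)'-(Z^-)'Z^+\big)\big|_{y=m}.
\end{equation}

{\bf Step 3.} The main term.

By Lemma \ref{LWKB}, $\cJ=h^{-1}e^{ik\varphi+\vartheta/h}(b+O(h))$ for complex $t$ near $t_*$, where
\[
\varphi=\int_{t_*}^t(c_2-c_1)ds,\qquad\vartheta=\int_{t_*}^t(\om_1-\om_2)ds-(S_1+S_2)(t,m),
\]
and $b=(S_2'-S_1')z^+z^-|_{y=m}$. At $t_*$ we have $S_2'=-S_1'\ne0$, so $b\ne0$. Also $\re\vartheta=-d_*$ and $\varphi=\dot\varphi=0$ there, while $\ddot\varphi\ne0$ because the crossing is simple.

Up to a negligible error, the integral in \eqref{main} equals $\int\cJ\chi_h\,dt$ over a slightly larger interval, where
\[
\chi_h(t)=\frac1h\int_{t_-}^{t_+}e^{-(t-s)^2/2h^2}ds.
\]
This entire function is bounded for $|\im t|\le Mh$. In this strip it tends to $\sqrt{2\pi}$ near $t_*$, and it is negligible at the ends of the larger interval. So we may move the contour to
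\[
t=t_*+hz,\qquad z=x+iM\operatorname{sgn}(x\ddot\varphi(t_*))\min(|x|,1).
\]
On it, $|e^{ik\varphi+(\vartheta-\vartheta(t_*))/h}|\le C_Me^{(C-\ka M)|x|}$, with $C,\ka$ independent of $M$. For large $M$, dominated convergence gives
\[
e^{-\vartheta(t_*)/h}\int_{t_-}^{t_+}\langle\cJ\rangle dt\longrightarrow\sqrt{2\pi}\,b(t_*)\int e^{i\ddot\varphi(t_*)z^2/2+\dot\vartheta(t_*)z}dz\ne0.
\]
By \eqref{alpha} and \eqref{main}, $\limsup h\log|\langle\cI\rangle(t_+)|=-d_*$. Now \eqref{Iup} gives the inequality $\ge$ for $t>t_*$. Upper semicontinuity gives it at $t_*$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Assume that all critical points of $u_0^s$ are non-degenerate. They are then finite in number, and positive since $\pa_y^2u_0^s(0)=0$. A path $\gamma$ starting at $t=0$ is called \emph{simple} if:
\begin{itemize}
\item it meets only finite non-degenerate critical points;
\item it jumps only at simple crossings, and at most once at any time;
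\item for some $\ep_0>0$, every path with the same end point which is not a final portion of $\gamma$ has action at most $\cA(\gamma)-\ep_0$.
\end{itemize}

\begin{proposition}\label{Plow}
If a simple path $\gamma$ ends at time $t_1>0$, then
\[
\liminf_{k\to\infty}h\log\sup_{t\le t_1}\|\cS_k(t)\|\ge\cA(\gamma).
\]
\end{proposition}

We first excite a prescribed arc from $t=0$. For small $\delta$, the finite critical points on $[0,\delta]$ form disjoint non-degenerate arcs $a_1,\dots,a_n$.

\begin{lemma}\label{Lstart}
Every sequence $k\to\infty$ has a subsequence carrying a family $X$ with $X_1(0)=0$, such that $\psi(\delta,a_1(\delta))\ge0$ and the assumptions of Proposition \ref{Parc} hold at $(\delta,a_1(\delta))$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a bump function so narrow that $\int\chi e^{-\om_j(0)\eta^2/2}d\eta\ne0$ for all $j$. Take
\[
X(0)=\Big(0,\ \sum_j\alpha_j\,\chi\Big(\frac{y-a_j(0)}{\sqrt h}\Big)\Big),\qquad\max_j|\alpha_j|=1.
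\]
Choose the $\alpha_j$ to solve the $n-1$ linear equations $X_1(\delta,a_j(\delta))=0$, $j\ge2$. We pass to subsequences freely. Fix $\la>0$ smaller than all values of $\sigma$ on the arcs. Let $N_k$ be the maximum of $e^{-\la t/h}|X|$ for $t\le\delta$, attained at $(t_k,y_k)$.

Rescale $X$ at a point $(0,a_j(0))$ with $|\alpha_j|=1$. By \eqref{crude}, the limit is the solution of the model problem with datum $(0,\chi)$, up to a unimodular factor. It grows like $e^{\sigma s}$ by Lemma \ref{Lmodel}. So $N_k\to\infty$, and $t_k/h\to\infty$ by \eqref{crude}.

By Proposition \ref{Pblow}, the blow-up at $(t_k,y_k)$ tends to a non-zero multiple of \eqref{ground}, on some arc $a_j$. By \eqref{crude} and uniqueness for the model, the convergence extends to $s>0$. The limit grows faster than $e^{\la s}$, so $(\delta-t_k)/h\to0$. Hence $|X_1(\delta,a_j(\delta))|\ge\ka N_ke^{\la\delta/h}$, which forces $j=1$.

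Let $h\log N_k\to\nu\ge0$. Using \eqref{crude} at $t=\delta$, we get $[X](t,y)\le\nu+\la t$ for $0<t\le\delta$, with equality at $(\delta,a_1(\delta))$. By Proposition \ref{PAg}, this is possible only if $\psi(\delta,a_1(\delta))=\nu+\la\delta$. Dominance and \eqref{grow} follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plow}]
Take $\delta$ before the first jump of $\gamma$, and apply Lemma \ref{Lstart} to its first arc. Let $\cA(t)$ be the action of $\gamma$ up to time $t$, and put $\ep=\cA(\delta)-\psi(\delta,\gamma(\delta))$. For small $\delta$ we have $\ep\le C\delta<\ep_0$. We claim that
\begin{equation}\label{prop}
\psi(t,\gamma(t))=\cA(t)-\ep\qquad(\delta\le t\le t_1).
\end{equation}
It holds near $\delta$ by Proposition \ref{Parc}. Suppose it holds on $[\delta,t_*)$, and let $a_1=\gamma(t_*-)$. Upper semicontinuity gives $\psi(t_*,a_1)\ge\cA(t_*-)-\ep$, and hence \eqref{grow}.

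Let $b\ne a_1$ be a point of $\cC_{t_*}$ with the same level. Any path ending at $(t_*,b)$ can be continued by a jump to $a_1$ and then by the rest of $\gamma$. The result is not a final portion of $\gamma$. So
\[
V(t_*,b)-d(b,a_1)\le\cA(t_*-)-\ep_0.
\]
By \eqref{V}, $a_1$ is dominant. Proposition \ref{Parc} now extends \eqref{prop} along this arc past $t_*$.

Suppose $\gamma$ jumps to $a_2$ at $t_*$. Comparison with paths arriving along the second arc gives $V(t,a_2(t))\le\cA(t_*-)-d_*-\ep_0$ for $t<t_*$ near $t_*$. So \eqref{inc} holds, and Proposition \ref{Pjump} extends \eqref{prop} along the new arc. This proves the claim.

By \eqref{prop} and \eqref{crude}, $\limsup h\log\sup_{t\le t_1}\|X(t)\|_{L^\infty}\ge\cA(\gamma)-C\delta$. Since the sequence of $k$ and the small number $\delta$ were arbitrary, Lemma \ref{LuX} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
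For \eqref{lim} it suffices to show that $\Lambda(T)$, when positive, is the supremum of the actions of simple paths.

Suppose $u_0^s$ has one critical point, which is non-degenerate. We use Sturm's theorem for the heat equation on $\R$ (see \cite{Ka}): the number of zeros of a bounded non-zero solution, counted with multiplicity, is at most its number of sign changes at any earlier time. Apply it to the even function $U'$. There is a single finite arc, non-degenerate as long as it is positive, and no finite critical point remains after it meets the wall. Its level is never $1$, by Rolle's theorem. So there are no jumps, and the initial portions of this arc are simple.

Suppose $u_0^s$ is generic. Then $U<1$, so no jump involves $\infty$. At a degenerate critical point $(t_0,a)$ we have $\pa_tU'=U'''\ne0$. The critical set nearby is thus a curve $t-t_0\sim-\frac12(y-a)^2$, and arcs can only end there. Consequently every path through finite points extends backward to $t=0$, and $\Lambda(T)$ is the supremum of $V(t,b)$ over non-degenerate $(t,b)$.

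There are finitely many crossings. So finitely many paths from $t=0$, with at most one jump at any time, end at such a point $(t,b)$. Two of them can only merge at a crossing. By (G3), exactly one has the largest action. Repeated jumps cost a fixed positive amount, so this path is simple. This proves \eqref{lim}.

Finally let $\rho<\Lambda(T)$ and fix an integer $m$. The operators $u_0\mapsto\mathbf 1_{|D_x|\le n}u(t)$, for $n\in\mathbf N$ and $t\le T$, are bounded from $G_\rho$ to $H^{-m}_xL^2_{y,\mu}$. Their norms are unbounded, by \eqref{lim}, \eqref{heat} and the continuity of $\cS_k(t)$ in $k$. The Banach--Steinhaus theorem gives a residual set of data on which they are unbounded. We intersect these sets over $m$.
\end{proof}

It remains to justify the word generic.

\begin{proposition}\label{Pgen}
Let $u_0^s<1$ satisfy \eqref{A}, and let $R$ exceed its finite critical points. Consider the odd smooth $g$ supported in $[-R,R]$ with $u_0^s+g<1$ on $\R_+$. Those for which $u_0^s+g$ is generic on $[0,T]$ form an open dense subset in the $C^\infty$ topology.
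\end{proposition}

\begin{proof}
Two critical points of the same level enclose a third, so under (G1) and (G2) such a pair cannot collapse to a point. By compactness, these two conditions together are open. Condition (G3) then consists of finitely many strict inequalities between continuous functions of $g$.

Condition (G1) is dense by Sard's theorem. Each way of violating (G2), at the wall or away from it, is a system for $t$ and at most three distinct heights, with one more equation than unknowns. The equations are affine in $g$, and their linear parts are independent. Indeed, an odd compactly supported distribution whose heat evolution vanishes on an interval at some $t>0$ is zero, by analyticity. So Sard's theorem on compact sets of unknowns, followed by Baire's theorem, shows that (G2) is dense.

For (G3), let $\Delta$ be the difference of the actions of two of the paths. It suffices to find a direction $g$ in which the derivative $\Delta_g$ is not zero. Let $f$ be the heat solution with datum $g$.

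Along an arc, $\sigma=\frac12|\dot c|^{1/2}$, and the variation of $c$ is $f(t,a(t))$. With fixed end times, the action of the arc therefore varies by
\[
wf(t,a(t))\Big|_{\rm ends}-\int\dot w\,f(t,a(t))\,dt,\qquad w=\tfrac14\operatorname{sgn}(\dot c)|\dot c|^{-1/2}.
\]
Here $\dot w=O(t^{-1/2})$. The variation of a crossing time is a multiple of $f(t,a_1)-f(t,a_2)$. The cost of a jump is differentiable, because the intermediate zeros of $U-c$ are simple, and its variation is $O(\|f(t)\|_{C^1})$.

If the paths start at different points, let $g$ be bumps of height $1$ shrinking to the first starting point. Then $|f|\le1$, and $\|f(t)\|_{C^1}\to0$ for $t>0$. So $\Delta_g\to-w(0)\ne0$.

Otherwise they separate at a crossing $a_1<a_2$ at a time $t_0>0$, where exactly one of them jumps. Then $\Delta_g$ is a continuous linear functional of $f(t_0)\in H^2(\R)$. By duality and analyticity, the functions $f(t_0)$ are dense among the odd elements of $H^2(\R)$. On functions $f_0$ with $|f_0|\le1$, supported in $(a_1,a_2)$ and extended oddly, this functional equals
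\[
\pm\frac1{2\sqrt2}\int_{a_1}^{a_2}\operatorname{sgn}(U-c)\,|U-c|^{-1/2}f_0\,dy+O(1).
\]
This is unbounded, since $|U-c|^{-1/2}$ is not integrable at $a_1$. So the functional is not zero.
\end{proof}

\section{Note on the role of the jumps}

Neither the best single critical point nor the best instantaneous rate gives the right radius in general.

\begin{proposition}
There is a profile with three critical points, generic on $[0,2]$, such that
\[
\sup_{\text{\rm arcs }a\text{ \rm in }[0,2]}\cA(a)<\Lambda(2)<\int_0^2\max_{\cC_t}\sigma\,dt.
\]
\end{proposition}

\begin{proof}
Let $P_n=e^{t\pa_y^2}y^n$ be the heat polynomials. For $|t|\le1$ consider
\[
P=P_4+\ep P_5+\ep^2P_6+\beta y,\qquad0\le\beta\ll\ep\ll1.
\]
Since $\pa_y^4P>0$, there are at most three critical points, and they lie in $|y|<4$.

First let $\beta=0$. For $t<0$, scaling $y$ by $\sqrt{|t|}$ shows that there are two minima $a_\pm\approx\pm\sqrt{6|t|}$ and a maximum $a_0$, with
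\begin{gather*}
P''(a_\pm)=48|t|\pm60\sqrt6\,\ep|t|^{3/2}+O(\ep^2t^2),\qquad P''(a_0)=-24|t|(1+O(\ep)),\\
P(a_+)-P(a_-)=-48\sqrt6\,\ep|t|^{5/2}(1+O(\ep)).
\end{gather*}
Fix $\ep>0$ small. The actions on $[-1,0]$ satisfy $\cA_+>\cA_->\cA_0$. The three arcs meet at the origin, and a single arc, of action $\cA_1>0$, continues on $[0,1]$.

Now let $\beta>0$ be small. We have $P'(t,0)=60\ep t^2+\beta>0$, and $P'>0$ for $t,y\ge0$. So $a_-$ stays in $y<0$ and survives, while $a_0$ and $a_+$ stay in $y>0$ and merge before $t=0$. As $\beta\to0$, every arc thus has action at most $\max(\cA_+,\cA_-+\cA_1)+o(1)$.

Just before the merger, $P(a_+)>P(a_-)$, since $P$ increases from $a_-$ to $a_0$. At any fixed $t<0$ the opposite inequality holds for small $\beta$. So the two levels cross at a time tending to $0$, where a jump costs $o(1)$. The path which follows $a_+$ and then jumps to $a_-$ has action $\cA_++\cA_1-o(1)$. Fix $\beta$ so that this exceeds the above bound for arcs.

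Let $u_0^s=-1+R^{-7}P(-1,y-2R)$ for $|y-2R|\le R$. Extend it, with no further critical point, to a profile $u_0^s<1$ satisfying \eqref{A}. As $R\to\infty$, $R^7(1+U(t+1,y+2R))\to P$ locally with all derivatives. By the maximum principle, $U'$ has no zero outside $|y-2R|<4$ for $t\le2$. The sign conditions and the strict inequality above persist for large $R$. They also persist under a small perturbation, which makes the profile generic by Proposition \ref{Pgen}. This proves the first inequality. It shows that nearly optimal paths contain a jump, whose cost is bounded below, and the second inequality follows.
\end{proof}

\end{document}
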